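\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\newtheorem{crl}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thr]{Definition}
\newtheorem{rmr}[thr]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\newcommand{\lHom}{\mathcal{H}om}
\newcommand{\lEnd}{\mathcal{E}nd}
\newcommand{\lO}{\mathcal{O}}
\newcommand{\lC}{\mathcal{C}}
\newcommand{\lN}{\mathcal{N}}
\newcommand{\lP}{\mathcal{P}}
\newcommand{\cA}{\mathbb{A}}
\newcommand{\cC}{\mathbb{C}}
\newcommand{\cN}{\mathbb{N}}
\newcommand{\cP}{\mathbb{P}}
\newcommand{\cR}{\mathbb{R}}
\newcommand{\cZ}{\mathbb{Z}}

\begin{document}
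\title{Crepant resolutions and Cayley sums of polygons: Tilting bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any $k$ lattice polygons spanning the plane define a Gorenstein toric singularity of dimension $k+2$. For $k=1$ these are the singularities of brane tilings. We construct a tilting bundle on every crepant resolution that comes from a unimodular placing triangulation. As a consequence, Van den Bergh's conjecture on non-commutative crepant resolutions holds for any number of polygons with a common normal fan and sufficiently long edges. It also holds for the semistable base changes of all Gorenstein toric threefold singularities.
\end{abstract}
\maketitle

\section{Introduction}

This paper extends the existence of tilting bundles on toric crepant resolutions from dimension three to a class of singularities of arbitrary dimension. In dimension three the picture is provided by brane tilings. Every Gorenstein toric singularity has a non-commutative crepant resolution (NCCR) \cite{Br}, and the universal bundle on a moduli space of its stable modules is tilting \cite{V2,IU}. Bender and Mozgovoy \cite{BM} described this bundle as an explicit sum of toric line bundles.

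Van den Bergh's conjecture predicts that an affine Gorenstein toric variety of any dimension has an NCCR (see \cite{V3,MS}). It is known for abelian quotient singularities, for quasi-symmetric weights \cite{SV1}, for class groups of rank one \cite{V2,To,MS}, and for several further families, see e.g.\ \cite{SV2,HN}. Line bundles do not suffice in general, already in dimension four \cite{SV1,SV2}.

We consider the singularity whose toric diagram is the Cayley sum of lattice polygons $P_1,\dots,P_k$. It has dimension $k+2$. By Altmann \cite{Al}, it is the total space of the toric deformation of a threefold singularity defined by the Minkowski decomposition $P_1+\dots+P_k$. We will prove that the crepant resolution given by any unimodular placing triangulation of the Cayley sum has a tilting bundle (Theorem \ref{main}). We then construct such triangulations, and hence NCCRs, for every $k$ in the following two cases:
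\begin{enumerate}
\item $P_1=\dots=P_k$ is an arbitrary two-dimensional lattice polygon (Theorem \ref{base change});
\item the $P_j$ have the same normal fan $\Sigma$, which may be singular, and their edges are longer than a constant depending only on $\Sigma$ (Theorem \ref{ample}).
\end{enumerate}
Thus any sufficiently ample line bundles on any projective toric surface give a singularity with an NCCR. No divisibility or symmetry is required, and neither the dimension nor the rank of the class group is bounded. We do not prove the full conjecture, nor its restriction to all Cayley sums of polygons. The missing step is explained in Remark \ref{missing}.

The proof adds one lattice point at a time. This is opposite to the induction of Ishii and Ueda \cite{IU}, who remove corners of a polygon. Each new point gives a partial resolution, which has a tilting bundle by a theorem of Toda and Uehara \cite{TU}. This partial resolution may be singular along complete curves, and the tilting bundle constructed earlier has to be glued along them. The obstruction is the first cohomology of a sheaf of algebras. Our main observation is that a suitable ordering of the summands makes the obstruction vanish, and that the new bundle inherits such an ordering. The gluing is a form of silting reduction \cite{IY}. To see that it produces vector bundles we use the two-sided estimate of Bakhtary \cite{Ba}. The use of universal extensions goes back to \cite{V1,HP}.

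Section \ref{prelim} fixes the notation for Cayley sums and collects the known results that we need. Section \ref{gluing} contains the gluing construction. The tilting bundles are constructed in Section \ref{tilting}, and the two families above are treated in Section \ref{examples}.

\section{Preliminaries}\label{prelim}

We work over $\cC$ and refer to \cite{Fu} for toric varieties. Lattice polygons in $\cR^2$ are allowed to be segments or points. An \emph{edge normal} is a primitive inner normal of an edge. A segment has two edge normals and a point has none.

Let $P_1,\dots,P_k$ be lattice polygons whose sum is two-dimensional. Their Cayley sum is the polytope
$$P=\conv\bigl(P_1\times\{e_1\}\cup\dots\cup P_k\times\{e_k\}\bigr)\subset\cR^2\times\cR^k$$
of dimension $k+1$. Its lattice points have the form $(p,e_j)$, and we call $j$ the \emph{colour} of such a point. Let $R$ be the toric ring of the cone over $P$. It is Gorenstein of dimension $k+2$.

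For a Laurent monomial $f$ and a lattice point $v$, we write $\ord_v f$ for the value of the exponent of $f$ at $v$. The restriction of this exponent to $\cZ^2$ is the \emph{planar part} of $f$. Let $t_j\in R$ be the monomial of order $1$ at the points of colour $j$ and order $0$ at the other lattice points of $P$. Its planar part is zero.

For a primitive $u\in(\cZ^2)^\vee$, define a monomial $z_u\in R$ with planar part $u$ by
$$\ord_{(p,e_j)}z_u=u(p)-\min_{P_j}u.$$
It has order zero exactly on the Cayley sum $P^u$ of the faces $P_j^u$ where $u$ is minimal. The face $P^u$ is a facet if and only if $u$ is an edge normal of some $P_j$. We call these facets \emph{lateral}. Every other facet is defined by one of the $t_j$. If $\ell_j$ is the lattice length of $P_j^u$, then
\begin{equation}\label{chart}
R[z_u^{-1}]=\cC[t_1,\dots,t_k,z_u^{\pm1},x,y]/(xy-t_1^{\ell_1}\cdots t_k^{\ell_k}).
\end{equation}
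Here the orders of $x$ and $y$ on $P_j^u$ are the lattice distances from the left and right ends of this segment.

\begin{dfn}
Let $P'$ be the Cayley sum of $P'_1,\dots,P'_k$, with ring $R'$ and monomials $z'_u$. Let $v=(p,e_j)$ be a lattice point outside $P'$. The inclusion $P'\subset P=\conv(P',v)$ is an \emph{elementary extension} if $\ord_vz'_u\ge-1$ for all lateral facets $P'^u$. We say that $u$ is \emph{visible} if $P'^u$ is a facet and $\ord_vz'_u=-1$.

A \emph{unimodular placing} of $P$ is a chain of elementary extensions leading from a unimodular simplex of dimension $k+1$ to $P$.
\end{dfn}

A unimodular placing determines a triangulation: at each step we join $v$ to the simplices contained in the visible facets. This triangulation is unimodular, so each step adds exactly one lattice point. Like every placing triangulation, it is regular \cite[Section 4.3]{DRS}. It therefore defines a projective crepant resolution $X\to\Spec R$.

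We write $\add E$ for the summands of finite sums of copies of $E$, and $\thick E$ for the thick subcategory generated by $E$. We write $\End(G)/[E]$ for the quotient by the maps that factor through $\add E$. A vector bundle $T$ is \emph{partial tilting} if $\Ext^{>0}(T,T)=0$. In this case $\thick T\simeq K^b(\add T)$. It is \emph{tilting} if, in addition, $\thick T$ contains all perfect complexes. We will use the following facts.

\begin{enumerate}
\item[(F1)] Let $G$ be a perfect complex and $\mathcal S$ a set of perfect complexes. If every quasi-coherent complex right orthogonal to all shifts of $\mathcal S$ is right orthogonal to $G$, then $G\in\thick\mathcal S$ \cite{Ne}.
\item[(F2)] Let $Z$ be projective over a noetherian affine scheme with fibres of dimension at most $n$, and let $L$ be ample and globally generated. Then any $n+1$ consecutive powers of $L$ generate the quasi-coherent derived category of $Z$ \cite[Lemma 3.2.2]{V1}.
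\item[(F3)] If $T$ is a tilting bundle on a projective crepant resolution of a normal Gorenstein variety $\Spec R$, then $\End(T)$ is an NCCR of $R$ \cite{IW}. That is, it is the endomorphism ring of a reflexive $R$-module, it is maximal Cohen--Macaulay, and it has finite global dimension.
\end{enumerate}

\begin{thr}[{\cite[Theorem 6.1]{TU}}]\label{TU}
Let $f:Y\to\Spec R$ be a projective morphism of varieties with fibres of dimension at most two and $Rf_*\lO_Y=\lO$. Let $L$ be an ample globally generated line bundle with $H^2(Y,L^{-1})=0$. Then $Y$ has a tilting bundle.
\end{thr}

\begin{rmr}\label{TU form}
If also $H^1(Y,L^{-1})=0$, the construction in \cite[Section 4]{TU} gives a tilting bundle $\lO\oplus L^{-1}\oplus\lN$. Here $\lN$ is the cone of an evaluation map to $L^{-2}$, obtained by truncating a free resolution of $\operatorname{RHom}(\lO\oplus L^{-1},L^{-2})$. In the toric case this resolution can be chosen graded, so $\lN$ is torus equivariant.
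\end{rmr}

\section{Gluing along curves}\label{gluing}

Here we show how to enlarge a partial tilting bundle by a bundle that has no higher self-extensions locally over a base. Let
$$X\xrightarrow{\ \pi\ }Y\longrightarrow\Spec R$$
be projective toric morphisms, where the fibres of $Y\to\Spec R$ have dimension at most two. Let $L$ be an ample globally generated line bundle on $Y$. We denote its pullback by the same letter. All bundles are torus equivariant and all generators are chosen homogeneous, but $\Hom$, $\add$ and $\thick$ are understood non-equivariantly. For $z\in R$, a subscript $z$ denotes localization.

For a bundle $E$ on $X$, let $\lP(E)=\thick\{E\otimes L^n\mid n\in\cZ\}$. We fix bundles $E,G,U$ on $X$ such that
\begin{itemize}
\item $R^q\pi_*\lEnd(E\oplus G)=0$ for $q>0$;
\item $U$ is partial tilting and $\thick U=\lP(E)$.
\end{itemize}
Let $\lC$ be the quotient of $\pi_*\lEnd(G)$ by the ideal of maps that factor through $\add E$ locally on $Y$. Let $Z\subset Y$ be the subscheme defined by the annihilator of $\lC$. We assume that \emph{the fibres of $Z\to\Spec R$ have dimension at most one}.

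\begin{prp}\label{lift}
There are vector bundles $V_0,V_1$ on $X$ with the following properties, for $a,b\in\{0,1\}$.
\begin{enumerate}
\item $\thick(U\oplus V_a)=\thick(U\oplus G\otimes L^{-a})$ and $\Ext^{>0}(U,V_a)=\Ext^{>0}(V_a,U)=0$.
\item $\Ext^1(V_a,V_b)\simeq H^1(Y,\lC\otimes L^{a-b})$ and $\Ext^{>1}(V_a,V_b)=0$.
\item If $Z_z$ is affine, there is an $R$-linear surjection
$$H^0(Y_z,\lC)\to\bigl(\End(V_a)/[U]\bigr)_z$$
that sends $1$ to $1$.
\end{enumerate}
\end{prp}

\begin{proof}
Put $G_a=G\otimes L^{-a}$. As $L$ is ample, the coherent $\pi_*\lEnd(E)$-module $\pi_*\lHom(E,G_a)$ has a resolution by finite sums of modules $\pi_*\lEnd(E)\otimes L^n$. Its first $r$ terms come from a complex
$$G_a^-=[E_r\to\dots\to E_1\to G_a]$$
in degrees $-r,\dots,0$, where each $E_i$ is a sum of bundles $E\otimes L^n$. Resolving $\pi_*\lHom(G_a,E)$ in the same way, we get a complex
$$G_a^+=[G_a\to E^1\to\dots\to E^r]$$
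in degrees $0,\dots,r$. Both $R\pi_*\lHom(E,G_a^-)$ and $R\pi_*\lHom(G_a^+,E)$ are concentrated in degree $-r$. Since $U\in\lP(E)$, we can choose $r\ge3$ so large that
\begin{equation}\label{far}
\Hom^s(U,G_a^-)=\Hom^s(G_a^+,U)=0,\qquad s\ge0.
\end{equation}

Let $d$ be maximal with $\Hom^d(U,G_a^+)\ne0$. If $d>0$, replace $G_a^+$ by the cone of a map $U^{\oplus n}[-d]\to G_a^+$ given by generators of this module. This lowers $d$. After finitely many steps we obtain a map $G_a^+\to V_a$ such that $\Hom^{>0}(U,V_a)=0$. Its cone is an iterated extension of objects $U[-i]$ with $i\ge0$. Hence the dual $V_a^\vee$ has no cohomology in positive degrees. By \eqref{far}, we have $\Hom^{>0}(V_a,U)=0$ and
\begin{equation}\label{compare}
\Hom^s(V_a,G_b^-)\simeq\Hom^s(G_a^+,G_b^-),\qquad s\ge0.
\end{equation}

In particular, the composition $G_a^+\to G_a\to G_a^-$ extends to $V_a$. We get a triangle
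\begin{equation}\label{triangle}
K_a\to V_a\to G_a^-\to K_a[1],\qquad K_a\in\thick U.
\end{equation}
It shows that $\Hom^{>0}(U,K_a)=0$. Therefore $K_a$ is represented by a bounded complex in $\add U$ placed in degrees $\le0$. It follows that $V_a$ has no cohomology in positive degrees. A perfect complex with this property for itself and its dual is a vector bundle. This proves (1).

We have $\Hom^{>0}(V_a,K_b)=0$, and every map $V_a\to K_b$ factors through the degree zero term of $K_b$. By \eqref{compare} and \eqref{triangle},
$$\Ext^s(V_a,V_b)\simeq\Hom^s(G_a^+,G_b^-),\qquad s>0,$$
and $\End(V_a)/[U]$ is a quotient of $\Hom(G_a^+,G_a^-)$. Under this quotient map, the composition $G_a^+\to G_a\to G_a^-$ goes to the identity.

It remains to compute the hypercohomology of $\mathcal K=R\pi_*\lHom(G_a^+,G_b^-)$. The terms of the Hom complex have no higher direct images. So $\mathcal K$ lies in degrees $\le0$, and
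$$\mathcal H^0(\mathcal K)=\lC\otimes L^{a-b}.$$
Locally over $Y\setminus Z$, all terms of $G_a^+$ belong to $\add E$, so there $\mathcal K$ lies in degrees $\le-r$. Thus the sheaves $\mathcal H^{-i}(\mathcal K)$, $0\le i<r$, are supported on $Z$ and have no cohomology above degree one. The sheaves with $i\ge r\ge3$ do not contribute to hypercohomology in non-negative degrees. This gives (2). If $Z_z$ is affine, the same argument over $Y_z$ gives $\Hom(G_a^+,G_a^-)_z=H^0(Y_z,\lC)$, and (3) follows.
\end{proof}

\begin{crl}\label{glue}
Assume that $H^1(Y,\lC)=H^1(Y,\lC\otimes L)=0$. Then there are vector bundles $V,V'$ such that $U\oplus V\oplus V'$ is partial tilting and generates $\lP(E\oplus G)$. If $Z_z$ is affine, then
$$\bigl(\End(V)/[U]\bigr)_z\quad\text{and}\quad\bigl(\End(V')/[U\oplus V]\bigr)_z$$
are quotients of $H^0(Y_z,\lC)$ by $R$-linear maps preserving $1$.
\end{crl}

\begin{proof}
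The only higher Ext group among $U,V_0,V_1$ that can be nonzero is $\Ext^1(V_0,V_1)$. Put $V=V_0$, and use generators of this $R$-module to form an extension
$$0\to V_1\to V'\to V_0^{\oplus n}\to0.$$
The long exact sequences show that $U\oplus V\oplus V'$ is partial tilting. If $Z_z$ is affine, this extension splits over $X_z$ by Proposition \ref{lift}(2). The last assertion then follows from Proposition \ref{lift}(3).

To prove generation, let $F$ be a quasi-coherent complex right orthogonal to all shifts of $U$, $G$ and $G\otimes L^{-1}$. It is orthogonal to $\lP(E)$, so $R\pi_*\lHom(E,F)=0$. Hence each cohomology sheaf $\mathcal F$ of $R\pi_*\lHom(G,F)$ is a $\lC$-module, and in particular a sheaf on $Z$. Such sheaves have only $H^0$ and $H^1$, so the hypercohomology spectral sequences degenerate. We obtain $H^*(Z,\mathcal F)=H^*(Z,\mathcal F\otimes L)=0$, and $\mathcal F=0$ by (F2). Thus $F$ is orthogonal to all $G\otimes L^n$, and we apply (F1).
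\end{proof}

\section{Tilting bundles}\label{tilting}

We return to the notation of Section \ref{prelim}. The following condition allows us to verify the hypothesis of Corollary \ref{glue} at every step of a placing. We write $T_{<i}=T_1\oplus\dots\oplus T_{i-1}$.

\begin{dfn}
Let $X$ be a toric crepant resolution of $\Spec R$. An equivariant tilting bundle $T=T_1\oplus\dots\oplus T_n$ on $X$ is \emph{ordered} if $T_1=\lO_X$ and, for every $i\ge2$ and every lateral facet $P^u$, the algebra
$$\bigl(\End(T_i)/[T_{<i}]\bigr)_{z_u}$$
is spanned by the monomials $t^cz_u^b$ with $c\in\cN^k$, $b\in\cZ$.
\end{dfn}

\begin{thr}\label{main}
Let $X$ be the crepant resolution defined by a unimodular placing of a Cayley sum of lattice polygons. Then $X$ has an ordered tilting bundle.
\end{thr}

For a unimodular simplex, $X$ is an affine space and we take $T=\lO_X$. For the induction step, fix an elementary extension $P'\subset P$ with new point $v=(p,e_j)$. Let $X'\subset X$ be the corresponding resolutions, and let $T'=T'_1\oplus\dots\oplus T'_n$ be an ordered tilting bundle on $X'$.

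The polytope $P$ is subdivided into $P'$ and the pyramids $\conv(v,P'^u)$ for visible $u$. Let $Y$ be the toric variety of this subdivision, with affine charts $Y'=\Spec R'$ and $Y_u$. There is a projective birational morphism $\pi:X\to Y$ with $\pi^{-1}(Y')=X'$. We have $Y'\cap Y_u=\Spec R'_{z'_u}$. Let $D\subset Y$ be the divisor of $v$ and let $L=\lO_Y(D)$.

\begin{lmm}\label{Y}
The sheaf $L$ is an ample globally generated line bundle, and the fibres of $Y\to\Spec R$ have dimension at most two. There is an equivariant tilting bundle $\lO\oplus L^{-1}\oplus\lN$ on $Y$.
\end{lmm}

\begin{proof}
Since $\ord_vz'_u=-1$ for visible $u$, the monomials $1$ and $z'_u$ are sections of $L$. They generate it exactly on the affine charts $Y'$ and $Y_u$. This proves the first claim.

The morphism $(t_1,\dots,t_k):Y\to\cA^k$ maps every cone onto a face of the positive orthant, so it is equidimensional. It has relative dimension two and factors through $\Spec R$. This bounds the fibres.

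The fan of $D$ has convex support, namely the image of the cone over $P$ modulo $v$. Hence $H^{>0}(\lO_D)=0$ and $R\to H^0(\lO_D)$ is surjective. As $H^{>0}(\lO_Y)=0$, we get $H^{>0}(L^{-1})=0$. Now use Theorem \ref{TU} and Remark \ref{TU form}.
\end{proof}

\begin{lmm}\label{extend}
The bundle $T'$ extends to an equivariant bundle $T=T_1\oplus\dots\oplus T_n$ on $X$, with $T_1=\lO_X$, which is tilting over each of the charts $Y'$ and $Y_u$.
\end{lmm}

\begin{proof}
Let $\tilde D\subset X$ be the divisor of $v$. The preimage $X^0$ of $\bigcup_uY_u$ is the total space of a line bundle over $\tilde D$. The cocharacter $v$ scales its fibres, and $X^0\cap X'$ is the complement of the zero section. By equivariance, $T'_i|_{X^0\cap X'}$ descends to $\tilde D$. We pull it back to $X^0$ and glue it to $T'_i$.

Over $Y_u$ we have
$$\pi^{-1}(Y_u)=\tilde D_u\times\cA^1,\qquad \pi^{-1}(Y'\cap Y_u)=\tilde D_u\times\cC^*,$$
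where $\tilde D_u$ is open in $\tilde D$ and the coordinate on $\cA^1$ is $(z'_u)^{-1}$. The bundle $T$ is pulled back from $\tilde D_u$. It is tilting on $\tilde D_u\times\cC^*$, being a localization of $T'$. Hence it is tilting on $\tilde D_u$ and on $\tilde D_u\times\cA^1$.
\end{proof}

For $i\ge2$, let $\lC_i$ and $Z_i$ be the sheaf and the subscheme attached in Section \ref{gluing} to $E=T_{<i}$ and $G=T_i$.

\begin{lmm}\label{vanish}
For $i\ge2$, the following hold.
\begin{enumerate}
\item For visible $u$, the algebra $\lC_i(Y_u)$ is spanned by the monomials $t^c(z'_u)^b$ with $c\in\cN^k$ and $b\le c_j$.
\item The fibres of $Z_i\to\Spec R$ have dimension at most one.
\item $H^1(Y,\lC_i)=H^1(Y,\lC_i\otimes L)=0$.
\end{enumerate}
\end{lmm}

\begin{proof}
As $T'$ is ordered, $\lC_i(Y'\cap Y_u)$ is spanned by the monomials $t^c(z'_u)^b$. By the product description in Lemma \ref{extend}, $\lC_i(Y_u)$ is its part of non-negative degree for the cocharacter $v$. The degree of $t^c(z'_u)^b$ is $c_j-b$. This proves (1).

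Both algebras are graded by the character lattice. It follows that
\begin{itemize}
\item[$(*)$] a regular monomial acts by zero on $\lC_i(Y_u)$ or $\lC_i(Y'\cap Y_u)$ unless its planar part is a multiple of $u$.
\end{itemize}
Two distinct visible normals $u,u'$ are linearly independent. Indeed, $z'_uz'_{-u}$ is a product of non-negative powers of the $t_l$, so it cannot have order $-2$ at $v$. The monomial $z'_{u'}/z'_u$ is regular on $Y_u$ and invertible on $Y_u\cap Y_{u'}$. By $(*)$, the sheaf $\lC_i$ vanishes on this intersection. Therefore
$$Z_i\cap\bigcup_uY_u=\coprod_u\,(Z_i\cap Y_u)$$
is affine. A complete surface in $Z_i$ would meet the ample divisor $D\subset\bigcup_uY_u$ in a set containing a complete curve. This is impossible, and (2) follows.

We have covered $Z_i$ by two affine open sets, the second being $Z_i\cap Y'$. So $H^1(Y,\lC_i)$ is the cokernel of
$$\lC_i(Y')\oplus\bigoplus_u\lC_i(Y_u)\longrightarrow\bigoplus_u\lC_i(Y'\cap Y_u).$$
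Consider $t^c(z'_u)^b$ in the summand indexed by $u$. If $b\le0$, it comes from $\lC_i(Y_u)$. If $b>0$, it belongs to $R'$ and gives an element of $\lC_i(Y')$. By $(*)$, this element vanishes in all other summands. Hence the map is surjective. After tensoring with $L$ and using its section $1$ as a trivialization on $Y'$, the image only becomes larger. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $R\pi_*\lO_X=\lO_Y$, the pullback of $\lO\oplus L^{-1}\oplus\lN$ is partial tilting and generates $\lP(T_1)$. By Lemmas \ref{extend} and \ref{vanish}, we can apply Corollary \ref{glue} successively to $G=T_2,\dots,T_n$. We obtain a partial tilting bundle
\begin{equation}\label{new}
\lO\oplus L^{-1}\oplus\pi^*\lN\oplus W_2\oplus W'_2\oplus\dots\oplus W_n\oplus W'_n,
\end{equation}
where $W_i,W'_i$ are the two bundles produced from $T_i$. It generates $\lP(T)$. As $T$ generates locally over $Y$ and $L$ is ample, this is the whole category of perfect complexes. So \eqref{new} is tilting.

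We have to show that it is ordered. Fix a lateral facet $P^u$ of $P$ and put $z=z_u$. By Corollary \ref{glue}, it is enough to check the following:
\begin{enumerate}
\item[(a)] for $i\ge2$, the scheme $(Z_i)_z$ is affine and $H^0(Y_z,\lC_i)$ is spanned by the $t^cz^b$;
\item[(b)] the required spanning property holds for $L^{-1}$ and $\lN$ on $Y_z$.
\end{enumerate}
If $Y_z$ is affine then (b) is trivial, since all bundles on $Y_z$ lie in $\add\lO$. Put $\mu=\min_{P'_j}u$.

Suppose that $u(p)>\mu$. Then $P^u=P'^u$, $z=z'_u$ and $Y_z=\Spec R'_z$. Condition (a) holds because $T'$ is ordered.

Suppose that $u(p)<\mu$. Then $P_j^u=\{p\}$, so $u$ is an edge normal of a polygon of another colour. Hence $u$ is visible and $z=t_jz'_u$. The facet $P^u$ is a face of $\conv(v,P'^u)$, so $Y_z=(Y_u)_z$ is affine. For $b\le c_j$ we have
$$t^c(z'_u)^b=t^{c-be_j}z^b,\qquad c-be_j\in\cN^k.$$
Thus (a) follows from Lemma \ref{vanish}(1).

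Suppose finally that $u(p)=\mu$, so that $z=z'_u$. If $P'^u$ is not a facet of $P'$, it has one lattice point of each colour. Then $P^u$ is a simplex of the triangulation, $X_z=Y_z$ is affine, and all the quotient algebras vanish.

Otherwise, $P^u$ is obtained from the facet $P'^u$ by making the segment of colour $j$ longer by one, say at its right end. It is the union of $P'^u$ and the unimodular simplex spanned by $v$ and the old right ends. Accordingly, $Y_z$ has two affine charts. Over the chart of the simplex, $\pi$ is an isomorphism, so $T_i\in\add\lO$ and $\lC_i=0$ there. Hence $(Z_i)_z$ is closed in the other chart $\Spec R'_z$, and (a) holds because $T'$ is ordered.

It remains to check (b) in this case. The fibres of $Y_z\to\Spec R_z$ have dimension at most one, so $\lO\oplus L^{-1}$ is already tilting on $Y_z$ by (F2). The bundle $\lN$ has no higher extensions with it in either direction. Therefore $\lN|_{Y_z}\in\add(\lO\oplus L^{-1})$.

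The algebra $\End(L^{-1})_z$ is the ring \eqref{chart}. We show that $x$ and $y$ factor through $\lO$. We have $\ord_vx=\ell_j\ge1$, so $x$ is a section of $L^{-1}$, and multiplication by $x$ is the composition
$$L^{-1}\xrightarrow{\ 1\ }\lO\xrightarrow{\ x\ }L^{-1}.$$
The monomial $y/t_j$ measures the distance from the old right ends. It has order $-1$ at $v$ and non-negative order on $P'^u$, so it is a section of $L$ on $Y_z$. Multiplication by $y$ is the composition
$$L^{-1}\xrightarrow{\ y/t_j\ }\lO\xrightarrow{\ t_j\ }L^{-1}.$$
Hence $(\End(L^{-1})/[\lO])_z$ is a quotient of $\cC[t_1,\dots,t_k,z^{\pm1}]$, as required.
\end{proof}

Combining the theorem with (F3), we obtain the following.

\begin{crl}\label{NCCR}
If a Cayley sum of lattice polygons has a unimodular placing, then its toric ring has a non-commutative crepant resolution.
\end{crl}

\begin{rmr}\label{missing}
For a general Cayley sum, a new point may have distance greater than one from a visible facet. Then $L$ is not invertible and Lemma \ref{Y} is not available. This cannot always be avoided by changing the order of the points. Two primitive segments with determinant $2$ give $\cC^4/\{\pm1\}$, which has no crepant resolution. The general case would require a version of the argument for toric stacks, and we have not obtained one.
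\end{rmr}

\section{Examples}\label{examples}

We construct unimodular placings for two families. Both constructions rest on the following criterion.

\begin{lmm}\label{criterion}
Suppose that $p$ is the only lattice point of $P_j=\conv(P'_j,p)$ outside $P'_j$. Suppose that each edge normal $u$ of the other polygons is an edge normal of $P'_j$ or of $P_j$, or satisfies $u(p)\ge\min_{P'_j}u-1$. Then adding $(p,e_j)$ is an elementary extension.
\end{lmm}

\begin{proof}
Let $u$ be an edge normal of $P'_j$ with $u(p)<\min_{P'_j}u$. The triangle spanned by $p$ and a primitive segment of this edge has no lattice points except its vertices. It is unimodular, so $u(p)=\min_{P'_j}u-1$. If $u$ is an edge normal of $P_j$, the corresponding edge contains a point of $P'_j$, so $u(p)\ge\min_{P'_j}u$.
\end{proof}

Any two nested lattice polygons are joined by a chain in which each step adds one lattice point. To find it, repeatedly delete a vertex of the larger polygon that is not in the smaller one, and take the convex hull of the remaining lattice points.

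\subsection{Semistable base change}
Let $Q$ be a two-dimensional lattice polygon. Let $R_Q$ be its three-dimensional Gorenstein toric ring, and let $w\in R_Q$ be the monomial defining the reduced toric boundary. The Cayley sum of $k$ copies of $Q$ is the product of $Q$ with a simplex. Its ring is
$$R_{Q,k}=R_Q[t_1,\dots,t_k]/(w-t_1\cdots t_k).$$

\begin{thr}\label{base change}
For every $Q$ and every $k\ge1$, the variety $\Spec R_{Q,k}$ has a projective crepant resolution with a tilting bundle. In particular, $R_{Q,k}$ has an NCCR.
\end{thr}

\begin{proof}
Choose a chain $Q_0\subset\dots\subset Q_m=Q$, where $Q_0$ is a unimodular triangle and each step adds one lattice point. Start with $Q_0$ in the first colour and a vertex of $Q_0$ in every other colour. This is a unimodular simplex. Add the two remaining vertices of $Q_0$ to the other colours. These extensions are elementary, because $Q_0$ has width one with respect to all the normals that occur.

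Next pass from $Q_{s-1}$ to $Q_s$ in one colour after another, for $s=1,\dots,m$. At this stage all edge normals belong to $Q_{s-1}$ or $Q_s$, so Lemma \ref{criterion} applies. We get a unimodular placing and use Theorem \ref{main} and Corollary \ref{NCCR}.
\end{proof}

For $k=1$ this recovers the existence of NCCRs in dimension three \cite{Br}. Other proofs without brane tilings are given in \cite{SV2}.

\subsection{Polygons with a common normal fan}

\begin{thr}\label{ample}
For every complete rational fan $\Sigma$ in the plane, there is a constant $c(\Sigma)$ with the following property. Let $k\ge1$, and let $P_1,\dots,P_k$ be lattice polygons with normal fan $\Sigma$ whose edges have lattice length at least $c(\Sigma)$. Then the toric singularity of their Cayley sum has a projective crepant resolution with a tilting bundle. In particular, it has an NCCR.
\end{thr}

\begin{proof}
It is enough to construct a unimodular placing. Assume first that $\Sigma$ is smooth.

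On a smooth complete toric surface with rays $u_i$ and prime divisors $D_i$, a nef divisor $B=\sum a_iD_i$ corresponds to the lattice polygon $\{u_i\ge-a_i\}$. All these bounds are attained, and the edge lengths are the degrees $B\cdot D_i$. We call the passage from $B$ to $B+D_i$ a \emph{move} if both divisors are nef.

Suppose that all the polygons correspond to nef divisors on the same smooth surface. A move in one colour adds a row of lattice points, and we add them in their order along the row. The minimum of each $u_l$ on the polygon drops by at most one. By Lemma \ref{criterion}, the move is a sequence of elementary extensions.

Choose smooth fans $\Sigma_0,\dots,\Sigma_m=\Sigma$, where $\Sigma_0$ is the fan of $\cP^2$ or of a Hirzebruch surface and each step is the blowup of a fixed point. Call a divisor on $\Sigma_0$ \emph{reachable} if it is ample. Call a divisor on $\Sigma_s$ \emph{reachable} if it is obtained by moves from the pullback of a reachable divisor on $\Sigma_{s-1}$. This notion is invariant under linear equivalence, which translates the polygons.

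A Cayley sum of reachable polygons has a unimodular placing. Indeed, on $\Sigma_0$ we first build the polygon of colour $1$ from a unimodular triangle, while the other polygons are points. Every nef class on $\Sigma_0$ is a sum of nef invariant prime divisors, so the other polygons can then be built from points by moves. After that, we perform the moves on $\Sigma_1$ in all colours, then those on $\Sigma_2$, and so on.

We claim that every divisor on $\Sigma_s$ with sufficiently large degrees is reachable. This is clear for $s=0$. For $s>0$, put $h=\max_i\sum_l|D_l\cdot D_i|$. Let $C$ be an invariant curve adjacent to the exceptional curve of the last blowup. By induction, there is a reachable divisor on $\Sigma_{s-1}$ with all degrees at least $h+h^2$. Add $C$ to its pullback $h$ times. These are moves, and the resulting divisor $A$ has all degrees at least $h$.

If $B$ has sufficiently large degrees, then $B-A$ is nef. Up to linear equivalence, we can write $B-A=\sum b_lD_l$ with $b_l\ge0$. Follow the path
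$$A+\sum_l\lfloor\lambda b_l\rfloor D_l,\qquad 0\le\lambda\le1,$$
performing simultaneous jumps one at a time. Each divisor on this path differs from some $A+\lambda(B-A)$ by coefficients of absolute value at most one. Its degrees are therefore at least $h-h=0$. So the path consists of moves. This proves the claim, and the theorem for smooth $\Sigma$.

Now let $\Sigma$ be arbitrary, and let $\rho$ be the minimal resolution of its surface, with fan $\tilde\Sigma$. Fix an effective exceptional divisor $F$ such that $-F$ has degree at least $c(\tilde\Sigma)$ on every exceptional curve. Let $B_j$ be the divisor of $P_j$. If the edges of the $P_j$ are long enough, all degrees of $\rho^*B_j-F$ are at least $c(\tilde\Sigma)$. The Cayley sum of the corresponding polygons $Q_j\subset P_j$ then has a unimodular placing. It remains to restore the corners.

For a two-dimensional cone $\tau\in\Sigma$, let $p_{j,\tau}$ be the corresponding vertex of $P_j$. At this corner, $P_j$ has the form $p_{j,\tau}+\tau^\vee$ and $Q_j$ has the form $p_{j,\tau}+K_\tau$. The lattice polyhedron $K_\tau\subset\tau^\vee$ depends only on $F$, and it misses finitely many lattice points of $\tau^\vee$. As for polygons, choose a chain from $K_\tau$ to $\tau^\vee$ that adds one lattice point at a time. We treat the corners in turn, and perform each step of the chain in all colours before going to the next step.

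If the edges are long enough, in terms of $\Sigma$ and $F$ only, the changes at different corners do not interact. At each step, every edge normal of every colour is then an edge normal of the polygon being extended, either before or after that step. By Lemma \ref{criterion}, all the extensions are elementary.
\end{proof}

In particular, for any lattice polygons $P_1,\dots,P_k$ with the same normal fan, the Cayley sum of $n_1P_1,\dots,n_kP_k$ gives a singularity with an NCCR for all sufficiently large integers $n_1,\dots,n_k$.

\end{document}
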